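\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\title[Bombieri--Vinogradov for nilsequences]{A Short Proof of the Bombieri--Vinogradov Theorem for Nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shao and Ter\"av\"ainen proved three theorems of Bombieri--Vinogradov type for the von Mangoldt function twisted by a nilsequence, with levels of distribution $1/4$, $1/3$ and $1/2$. We derive all three from one short argument. Its main step reduces a correlation of dilated and shifted nilsequences to a condition on a single coefficient, in which the shifts do not appear. This gives one type II estimate that holds as soon as both variables exceed a power of $\log x$, so that the identity $\log=\Lambda*1$ can replace Vaughan's identity. The loss of $x^{\varepsilon}$ in each range of moduli becomes a power of $\log x$.
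\end{abstract}

\maketitle

\section{Introduction}

The Bombieri--Vinogradov theorem \cite[Chapter 28]{Dav} provides, for each $A>0$, a constant $A'$ such that
\begin{equation}\label{eq:BV}
\sum_{q\leq x^{1/2}/(\log x)^{A'}}\ \max_{(a,q)=1}\ \max_{y\leq x}\Big|\sum_{\substack{n\leq y\\ n\equiv a\Mod q}}\Lambda(n)-\frac{y}{\varphi(q)}\Big|\ll_A\frac{x}{(\log x)^A}.
\end{equation}
Shao and Ter\"av\"ainen \cite{ST} showed that such an estimate survives when $\Lambda$ is multiplied by a nilsequence. Their level of distribution is $1/4$, $1/3$ or $1/2$, according to how much uniformity is required. This paper gives a simpler proof of all three results.

\subsection{Results for nilsequence twists}

We follow \cite[Sections 1 and 2]{GT1} for filtered nilmanifolds, polynomial sequences and Mal'cev bases, and for the metrics and Lipschitz norms that these bases define.

\begin{definition}[Nilsequences]
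The class $\Psi_s(\Delta,Q)$ consists of the sequences $\psi(n)=F(g(n)\Gamma)$ built from the following data: a nilmanifold $G/\Gamma$ of dimension at most $\Delta$, with a filtration of degree at most $s$ and an adapted $Q$-rational Mal'cev basis; a polynomial sequence $g\colon\Z\to G$ for this filtration; and a function $F\colon G/\Gamma\to\C$ with $\|F\|_{\Lip}\leq1$. The Lipschitz norm includes the supremum norm, so $|\psi|\leq 1$.
\end{definition}

Fix an integer $s\geq1$ and real numbers $A,\Delta\geq2$. Let $C$ be any constant that is sufficiently large in terms of $A,s,\Delta$. For $x\geq2$ put
\[ w=(\log x)^C,\qquad W=\prod_{p\leq w}p, \]
and
\[ E(d,c,\psi)=\sum_{\substack{n\leq x\\ n\equiv c\Mod d}}\Lambda(n)\psi(n)-\frac{dW}{\varphi(dW)}\sum_{\substack{n\leq x,\ (n,W)=1\\ n\equiv c\Mod d}}\psi(n). \]
The implied constants in the next three theorems depend only on $A,s,\Delta,C$. In the first, both the residue class and the nilsequence may vary with the modulus.

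\begin{theorem}\label{thm:4}
We have
\[ \sum_{d\leq x^{1/4}/w}\ \max_{(c,d)=1}\ \sup_{\psi\in\Psi_s(\Delta,\log x)}|E(d,c,\psi)|\ll\frac{x}{(\log x)^A}. \]
\end{theorem}

In the second, all moduli share one nilsequence.

\begin{theorem}\label{thm:3}
For every $\psi\in\Psi_s(\Delta,\log x)$ we have
\[ \sum_{d\leq x^{1/3}/w}\ \max_{(c,d)=1}|E(d,c,\psi)|\ll\frac{x}{(\log x)^A}. \]
\end{theorem}

In the third, they also share one residue, and they are weighted as follows.

\begin{definition}[Well-factorable sequences]
A real sequence $(\lambda_d)$ is \emph{well-factorable of level $D$} if, whenever $D=UV$ with $U,V\geq1$, it is the Dirichlet convolution of two sequences bounded by $1$ and supported on $[1,U]$ and $[1,V]$ respectively.
\end{definition}

\begin{theorem}\label{thm:2}
For every $\psi\in\Psi_s(\Delta,\log x)$, every integer $c$ and every well-factorable sequence $(\lambda_d)$ of level $D\leq x^{1/2}/w$ we have
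\[ \sum_{\substack{d\leq D\\ (d,c)=1}}|\lambda_d|\,|E(d,c,\psi)|\ll\frac{x}{(\log x)^A}. \]
\end{theorem}

\begin{remark}
Since $w\leq x^\varepsilon$ for large $x$, these statements contain Theorems 1.3, 1.4 and 1.6 of \cite{ST}, where the ranges are $x^{1/4-\varepsilon}$, $x^{1/3-\varepsilon}$ and $x^{1/2-\varepsilon}$. The choice $G/\Gamma=\R/\Z$ gives the corresponding results for polynomial phases $e(P(n))$. We do not revisit the applications in \cite{ST}, or the power savings obtained there for highly equidistributed nilsequences.
\end{remark}

\subsection{Earlier work and the new proof}

The closest results preceding \cite{ST} are these.
\begin{itemize}
\item Green and Tao \cite{GT2} treated the case without a progression, using their equidistribution theory \cite{GT1}.
\item For linear phases, level $1/3$ is due to Todorova and Tolev \cite{TT}. Level $1/2$ with well-factorable weights is due to Matom\"aki \cite{Mat}, following Mikawa \cite{Mik}.
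\item For the M\"obius function, Shao \cite{Shao} reached level $1/2$ with a varying nilsequence, saving less than one power of $\log x$.
\end{itemize}
Slight generalizations of the estimates of \cite{ST}, which rely on that paper, appear in \cite[Section 7]{BST}.

We keep the plan of \cite{GT2,Shao,ST}: reduce to equidistributed nilsequences, and then estimate type I and type II sums. The Cauchy--Schwarz step in Section \ref{sec:II} is the one in \cite[Proposition 6.6]{ST}. The simplifications are the following.

\begin{enumerate}
\item \emph{No induction on coefficients.} A sum over a progression involves $g(k\ell+b)$, where the shift $b$ depends irregularly on $k$ and mixes the coefficients of $g$. In \cite{ST} this is undone by a downward induction on the coefficients, which is run in each of Propositions 5.3, 5.5 and 6.6. The last of these also needs two recurrence lemmas in several variables. Lemma \ref{lem:key} below removes the shifts before any averaging, by selecting one coefficient that is much further from the major arcs than all higher ones. Recurrence in one variable then suffices.

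\item \emph{One argument for three theorems.} The proof in \cite{ST} uses two reductions, two type I arguments and two type II arguments, one of them imported from \cite[Lemma 3.3]{Shao}. We use one of each. The exponents $1/4$, $1/3$ and $1/2$ come from three ways of satisfying the inequalities \eqref{eq:adm}.

\item \emph{No Vaughan identity and no linear sieve.} Our type II estimate applies when both variables exceed $w$. It is therefore enough to restrict $\log=\Lambda*1$ to integers coprime to $W$, in the manner of Daboussi \cite{Dab} and Daboussi--Rivat \cite{DR}. The resulting type I term combines with the main term of $E(d,c,\psi)$, and truncated inclusion--exclusion handles both at once.
\end{enumerate}

We quote four results, all of which are also used in \cite{ST}. They are \eqref{eq:BV} and three results of Green and Tao, stated in Section \ref{sec:equi}: the recurrence lemma for polynomials, the quantitative Leibman theorem, and the factorization theorem. No result of \cite{ST} or \cite{Shao} is assumed.

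\subsection{Notation}

We write $\LL=\log x$, $[X]=\Z\cap[1,X]$, $e(t)=e^{2\pi it}$, and $n\sim N$ for $N\leq n<2N$. The distance from $\alpha$ to $\Z$ is $\|\alpha\|$. The functions $\tau$ and $\omega$ count divisors and distinct prime factors. An exponent $O(1)$ depends only on $s$ and $\Delta$. Other implied constants may also depend on $A$ and $C$.

Constants are chosen in the order $K,B,a_0,C$. First $K$ is large in terms of $s,\Delta$; it will exceed every exponent $O(1)$ in Sections \ref{sec:I} and \ref{sec:II}. Then $B=B(K,s,\Delta)\geq30$ is specified in Lemma \ref{lem:key}, and $a_0=a_0(A,B,s,\Delta)$ in Lemma \ref{lem:dec}. Finally $C$ is large in terms of all of these. The letter $R$ always denotes a power $\LL^a$, where $a$ is an integer with $A+2\leq a\leq a_0$. Thus
\[ R\geq\LL^{A+2}\geq\LL^4,\qquad R^B\leq w. \]
The theorems are trivial for bounded $x$, so we assume that $x$ is large. In particular, constant factors can be absorbed into powers of $R$.

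\section{Equidistribution of polynomial sequences}\label{sec:equi}

\subsection{Heights}

For $\alpha\in\R$ and $Y\geq1$, define the \emph{height}
\[ H_Y(\alpha)=\min_{q\in\mathbb{N}}\big(q+Y\|q\alpha\|\big). \]
It is small when $\alpha$ lies on a major arc at scale $Y$, and it is a variant of the major arc norms of Green and Tao \cite{GT0}. For $\alpha,\beta\in\R$, $Y,Z\geq 1$ and $k\in\Z$ we have
\begin{align}
H_Y(\alpha\pm\beta)&\leq H_Y(\alpha)H_Y(\beta),\label{eq:H1}\\
H_Y(k\alpha)&\leq\max(1,|k|Y/Z)\,H_Z(\alpha),\label{eq:H2}\\
H_Y(\alpha)&\leq|k|\,H_Y(k\alpha)\qquad(k\neq0).\label{eq:H3}
\end{align}
To see this, take optimal denominators on the right. On the left, use their product in \eqref{eq:H1}, the same denominator in \eqref{eq:H2}, and $|k|$ times it in \eqref{eq:H3}.

The recurrence lemma \cite[Lemma 4.5]{GT1} gives the following. Let $p$ be a real polynomial of degree at most $j\leq2s$, with $t^j$-coefficient $\alpha$. Let $0<\delta<1/2$ and $0<\varepsilon<\delta/10$, and let $T$ exceed a suitable power $\delta^{-O(1)}$. If $\|p(t)\|\leq\varepsilon$ for at least $\delta T$ values $t\in[T]$, then $\|q\alpha\|\leq\varepsilon\delta^{-O(1)}T^{-j}$ for some positive integer $q\leq\delta^{-O(1)}$. (The need for a lower bound on $T$ is pointed out in \cite[Section 5]{ST}.) We restate this in terms of heights.

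\begin{lemma}[Recurrence]\label{lem:rec}
There is a constant $C_0=C_0(s)$ with the following property. Let $1\leq j\leq 2s$, let $p$ and $\alpha$ be as above, and let $Q\geq2$, $Y\geq Q^{C_0}$ and $T\geq1$. Suppose that $H_Y(p(t))\leq Q$ for at least $T/Q$ values $t\in[T]$. If $T\geq Q^{C_0}$, or if $p(t)=\alpha t^j$, then $H_{YT^j}(\alpha)\leq Q^{O(1)}$.
\end{lemma}

\begin{proof}
Some $q\leq Q$ satisfies $\|qp(t)\|\leq Q/Y$ for at least $T/Q^2$ values of $t$. If $T\geq Q^{C_0}$, apply the quoted result to $qp$. If $T<Q^{C_0}$ and $p(t)=\alpha t^j$, then a single value of $t$ gives $H_{YT^j}(\alpha)\leq T^{2j}Q$, by \eqref{eq:H2} and \eqref{eq:H3}.
\end{proof}

\subsection{The theorems of Green and Tao}

A sequence $(g(n)\Gamma)_{n\in[X]}$ is \emph{$\delta$-equidistributed} if the average of $F(g(n)\Gamma)$ over $[X]$ is within $\delta\|F\|_{\Lip}$ of $\int_{G/\Gamma}F$, for every Lipschitz $F$. It is \emph{totally $\delta$-equidistributed} if the same holds for the average over each progression in $[X]$ with at least $\delta X$ terms.

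A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subset\Z$. In Mal'cev coordinates it is the scalar product with an integer vector, whose size is denoted by $|\eta|$. If the filtration has degree at most $s$, then $\eta\circ g$ is a real polynomial of degree at most $s$.

\begin{theorem}[Quantitative Leibman theorem {\cite[Theorem 2.9]{GT1}}]\label{thm:leib}
Let $0<\delta<1/2$. Let $G/\Gamma$ have dimension at most $2\Delta$, degree at most $s$ and a $\delta^{-1}$-rational Mal'cev basis, and let $g$ be a polynomial sequence. If $(g(n)\Gamma)_{n\in[X]}$ is not $\delta$-equidistributed, then there is a horizontal character with $0<|\eta|\leq\delta^{-O(1)}$ such that $\eta\circ g(n)=\sum_j\alpha_jn^j$ satisfies
\[ H_{X^j}(\alpha_j)\leq\delta^{-O(1)}\qquad(1\leq j\leq s). \]
\end{theorem}

In \cite{GT1} the conclusion reads $\|\alpha_j'\|\leq\delta^{-O(1)}X^{-j}$, where $\alpha'_j$ is the coefficient of $\binom nj$. The form above follows because $s!\,\alpha_j$ is a bounded integer combination of $\alpha_j',\dots,\alpha_s'$.

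The next statement is \cite[Theorem 1.19]{GT1}, with part (iii) in the form given by the Claim in \cite[Section 2]{GT2}.

\begin{theorem}[Factorization theorem]\label{thm:fac}
Let $M_0\geq2$ and $B',X\geq1$, and let $F(g(n)\Gamma)$ belong to $\Psi_s(\Delta,M_0)$. There are an integer $M$ with $M_0\leq M\leq M_0^{O_{B',s,\Delta}(1)}$, a rational subgroup $G'\leq G$, and a factorization $g=\epsilon g'\gamma$ into polynomial sequences, with $g'$ taking values in $G'$, such that the following hold.
\begin{enumerate}[(i)]
\item For $n\in[X]$, the distance from $\epsilon(n)$ to $\epsilon(n-1)$ in the right-invariant metric of $G$ is at most $M/X$.
\item The sequence $\gamma(n)\Gamma$ has period at most $M$.
\item Given $n_0\in[X]$, let $\gamma_0$ be the representative of $\gamma(n_0)\Gamma$ with coordinates in $[0,1)$. Put $G''=\gamma_0^{-1}G'\gamma_0$, $\Gamma''=\Gamma\cap G''$ and
\[ g''=\gamma_0^{-1}g'\gamma_0,\qquad F''(y\Gamma'')=F(\epsilon(n_0)\gamma_0y\Gamma). \]
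Then $G''/\Gamma''$, with the induced filtration, has an $M^{O(1)}$-rational Mal'cev basis for which $\|F''\|_{\Lip}\leq M^{O(1)}$ and $(g''(n)\Gamma'')_{n\in[X]}$ is totally $M^{-\sigma B'+O(1)}$-equidistributed. Here $\sigma=\sigma(s,\Delta)>0$.
\end{enumerate}
\end{theorem}

\begin{definition}[Equidistributed pieces]
For an integer $X\geq x^{1/2}$, let $\Xi(R,X)$ be the class of sequences $\xi(n)=1_P(n)F(g(n)\Gamma)$ such that
\begin{enumerate}[(i)]
\item $P\subset[X]$ is an arithmetic progression, possibly empty;
\item $G/\Gamma$ has dimension at most $\Delta$, degree at most $s$ and an $R$-rational Mal'cev basis;
\item $|F|\leq1$, $\|F\|_{\Lip}\leq R$ and $\int_{G/\Gamma}F=0$;
\item $g$ is a polynomial sequence and $(g(n)\Gamma)_{n\in[X]}$ is totally $R^{-B}$-equidistributed.
\end{enumerate}
We regard these data as part of $\xi$.
\end{definition}

We use Theorem \ref{thm:fac} only through the following decomposition, which is the one made in \cite[Section 2]{GT2}.

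\begin{lemma}\label{lem:dec}
Let $\psi\in\Psi_s(\Delta,\LL)$ and let $X\geq x^{1/2}$ be an integer. For some $R$ we have
\[ \psi(n)=\sum_{i\leq R}\big(z_i1_{P_i}(n)+2\xi_i(n)\big)+O(\LL^{-A-2})\qquad(n\in[X]), \]
where $|z_i|\leq1$, each $P_i$ is a progression of common difference at most $R$, and $\xi_i\in\Xi(R,X)$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:fac} with $M_0=\LL^{A+2}$. Cut $[X]$ into $M^2$ intervals of diameter at most $X/M^2$, and cut these into classes modulo the period in (ii). This gives at most $M^3$ progressions $P$. Choosing $n_0\in P$, we obtain from (i) and (ii) that $\psi(n)=F''(g''(n)\Gamma'')+O(1/M)$ on $P$. Put
\[ z=\int F'',\qquad \xi(n)=\tfrac12 1_P(n)\big(F''(g''(n)\Gamma'')-z\big). \]
Let $R$ be the least integer power of $\LL$ that exceeds $M^3$ and the bounds $M^{O(1)}$ in (iii). Then $R\leq M^{O(1)}$, so $M^{-\sigma B'+O(1)}\leq R^{-B}$ if $B'$ is large in terms of $B,s,\Delta$. Also $R\leq\LL^{a_0}$ for some $a_0=a_0(A,B,s,\Delta)$. Pad the sum with zero terms.
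\end{proof}

\subsection{Isolating one coefficient}

The next lemma is the main step. Its conclusion does not involve the shifts $b_i$.

\begin{lemma}\label{lem:key}
For a suitable $B=B(K,s,\Delta)$ and each $R$, there are numbers $S_1,\dots,S_s\in[R,w^{1/K}]$ with the following property. Let $r\in\{1,2\}$ and $L\geq w$. For $i\leq r$, let $\xi_i\in\Xi(R,X_i)$ have polynomial sequence $g_i$, and let $k_i,b_i$ be integers with $X_i/20\leq k_iL\leq20X_i$. Suppose that
\begin{equation}\label{eq:large}
\Big|\sum_{\ell\in I}\prod_{i\leq r}\xi_i(k_i\ell+b_i)\Big|\geq LR^{-20}
\end{equation}
for some interval $I$. Then there are $j\in[s]$ and horizontal characters $\eta_i$ with $|\eta_i|\leq S_j$ such that the coefficients $\alpha_i$ of $n^j$ in $\eta_i\circ g_i(n)$ satisfy
\begin{equation}\label{eq:key}
H_{L^j}\Big(\sum_{i\leq r}k_i^j\alpha_i\Big)\leq S_j,\qquad\max_{i\leq r}H_{X_i^j}(\alpha_i)>S_j^K.
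\end{equation}
\end{lemma}

\begin{proof}
Write $\xi_i(n)=1_{P_i}(n)F_i(g_i(n)\Gamma_i)$. The $\ell\in I$ with $k_i\ell+b_i\in P_i$ for all $i$ form a progression $\{\ell_0+ty:y\in[L']\}$ of diameter $O(L)$. By \eqref{eq:large} we have $L'\geq LR^{-20}\geq2$, and so $1\leq t\ll R^{20}$. After changing the $b_i$ we may assume that $\ell_0=0$. Then $b_i+k_it$ and $b_i+2k_it$ lie in $[X_i]$, whence $|b_i|\leq X_i$.

Consider the polynomial sequence $y\mapsto(g_i(k_ity+b_i))_{i\leq r}$ on the product nilmanifold, whose Mal'cev basis is obtained by interleaving those of the factors. The function $\bigotimes_iF_i$ has integral zero and Lipschitz norm at most $R^{O(1)}$. By \eqref{eq:large}, the sequence fails to be $R^{-O(1)}$-equidistributed on $[L']$. Let $(\eta_i)_{i\leq r}$ be the nonzero character supplied by Theorem \ref{thm:leib}, and write $\eta_i\circ g_i(n)=\sum_a\alpha_{i,a}n^a$. The coefficient of $y^j$ in $\sum_i\eta_i\circ g_i(k_ity+b_i)$ is $t^j\beta_j$, where
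\begin{equation}\label{eq:beta}
\beta_j=\sum_{i\leq r}k_i^j\alpha_{i,j}+\sum_{i\leq r}\sum_{j<a\leq s}\binom aj k_i^jb_i^{a-j}\alpha_{i,a}.
\end{equation}
Using \eqref{eq:H3} to remove $t^j$ and \eqref{eq:H2} to replace $L'$ by $L$, we obtain
\[ |\eta_i|\leq R^{K_0},\qquad H_{L^j}(\beta_j)\leq R^{K_0}\quad(1\leq j\leq s) \]
for some $K_0=K_0(s,\Delta)\geq10$. Define
\[ S_s=R^{K_0},\qquad S_j=S_{j+1}^{3sK}\quad(1\leq j<s),\qquad B=K_0(3sK)^s, \]
so that $S_1^{3sK}=R^B\leq w$.

We claim that $H_{X_i^j}(\alpha_{i,j})>S_j^K$ for some $i\leq r$ and $j\in[s]$. Otherwise, fix $i$ with $\eta_i\neq0$ and put $Q=S_1^K$. There are $q_1,\dots,q_s\leq Q$ with $\|q_j\alpha_{i,j}\|\leq QX_i^{-j}$. If $n\leq X_i/(100sQ)$ is a positive multiple of $q_1\cdots q_s$, then $\|\alpha_{i,j}n^j\|\leq1/(100s)$ for each $j\in[s]$. Hence $e(\eta_i\circ g_i(n))$ is within $1/10$ of $e(\alpha_{i,0})$ on a progression with at least $X_iQ^{-s-2}$ terms. But $e(\eta_i(\cdot))$ has integral zero and Lipschitz norm $O(Q)$. Since $Q^{s+2}\leq R^B$, this contradicts total $R^{-B}$-equidistribution, and the claim follows.

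Take the \emph{largest} $j$ for which the claim holds with some $i$, and put $\alpha_i=\alpha_{i,j}$. The second inequality in \eqref{eq:key} is then true. If $j=s$, the first is the bound for $\beta_s$. If $j<s$, each integer multiplier in the double sum in \eqref{eq:beta} is $O(X_i^a/L^j)$. By \eqref{eq:H2} and the maximality of $j$, the corresponding term has $H_{L^j}$-height $\ll H_{X_i^a}(\alpha_{i,a})\leq S_{j+1}^K$. There are at most $2(s-1)$ such terms, so \eqref{eq:H1} gives
\[ H_{L^j}\Big(\sum_{i\leq r}k_i^j\alpha_i\Big)\leq R^{K_0+1}S_{j+1}^{2(s-1)K}\leq S_j.\qedhere \]
\end{proof}

\section{Reduction to equidistributed nilsequences}\label{sec:red}

Put
\[ \rho(n)=1_{(n,W)=1},\qquad\kappa_d=\frac{dW}{\varphi(dW)},\qquad f_d=\Lambda-\kappa_d\rho. \]
For $d\leq x$ we have $\kappa_d\leq\prod_{p\leq x}(1-1/p)^{-1}\ll\LL$, so $f_d\ll\LL$ on $[x]$.

\subsection{Statement of the result for equidistributed nilsequences}

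\begin{definition}[Admissible families]
Let $\DD\subset[x^{1/2}/w]$, and for each $d\in\DD$ let $c_d$ be coprime to $d$. This family is \emph{admissible} if, for every $N\in[w,x^{1/2}]$, one can assign to each $d\in\DD$ a factorization $d=uv$ such that
\begin{equation}\label{eq:adm}
u\leq\frac Nw,\qquad uv^2\leq\frac{x}{Nw},
\end{equation}
and such that $c_d\equiv c_{d'}\Mod u$ whenever $d$ and $d'$ are assigned the same $u$.
\end{definition}

\begin{lemma}\label{lem:adm}
The following families are admissible:
\begin{enumerate}[(a)]
\item $\DD\subset[x^{1/4}/w]$, with arbitrary $c_d$; here one can always take $u=1$;
\item $\DD\subset[x^{1/3}/w]$, with arbitrary $c_d$;
\item $\DD=\{d:\lambda_d\neq0,\ (d,c)=1\}$ and $c_d=c$, with $(\lambda_d)$ as in Theorem \ref{thm:2}.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) take $(u,v)=(1,d)$. In (b) take $(1,d)$ if $N\leq x^{1/3}$, and $(d,1)$ otherwise. In (c), factor $(\lambda_d)$ with $U=\min(D,N/w)$ and $V=D/U$. Each $d\in\DD$ is then a product $uv$ with $u\leq U$ and $v\leq V$, and $UV^2=\max(D,D^2w/N)\leq x/(Nw)$.
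\end{proof}

To treat a fixed and a varying nilsequence together, we attach a scale $h=h(d)$ to each modulus, in one of two ways:
\begin{enumerate}
\item[(F)] the family is admissible, and $h=1$ for every $d$;
\item[(V)] $\DD\subset[x^{1/4}/w]$, the factorizations have $u=1$, and $h=d$.
\end{enumerate}

\begin{theorem}\label{thm:equi}
Assume \textup{(F)} or \textup{(V)}. For each value of $h$ that occurs, let $\xi_h\in\Xi(R,\lceil x/h\rceil)$. Put
\[ \theta_d(n)=1_{n\in[x]}\,1_{n\equiv c_d\Mod d}\ \xi_h(\lceil n/h\rceil),\qquad h=h(d). \]
Then
\[ \sum_{d\in\DD}\Big|\sum_nf_d(n)\theta_d(n)\Big|\ll xR^{-2}. \]
\end{theorem}

This is proved in Sections \ref{sec:I}--\ref{sec:comb}. We first show that it implies the main theorems.

\subsection{Sums over progressions}

The constant pieces in Lemma \ref{lem:dec} need only Brun's pure sieve and \eqref{eq:BV}.

\begin{lemma}\label{lem:sieve}
There is a function $\rho'(n)=\sum_{m\mid n}\nu_m$, with $|\nu_m|\leq1$ and $\nu_m=0$ for $m>x^{1/10}$, such that for $q\leq x^{1/2}$, $(a,q)=1$ and every interval $I\subset[1,x]$,
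\begin{gather}
\sum_{\substack{n\leq x\\ n\equiv a\Mod q}}|\rho(n)-\rho'(n)|\ll\frac{x}{qw},\label{eq:s1}\\
\sum_{\substack{n\in I\\ n\equiv a\Mod q}}\rho(n)=\frac{|I|}{q}\prod_{p\leq w,\ p\nmid q}\Big(1-\frac1p\Big)+O\Big(\frac{x}{qw}\Big).\label{eq:s2}
\end{gather}
\end{lemma}

\begin{proof}
Let $k=\lceil\LL^{1/2}\rceil$, so that $w^k\leq x^{1/10}$, and put $\nu_m=\mu(m)1_{m\mid W}1_{\omega(m)<k}$. By the Bonferroni inequalities, $|\rho(n)-\rho'(n)|$ is at most the number of $m\mid(n,W)$ with $\omega(m)=k$. The class $a\Mod q$ contains $1_{(m,q)=1}|I|/(mq)+O(1)$ multiples of $m$ in $I$. Moreover,
\[ \sum_{m\mid W,\ \omega(m)\geq k}\frac1m\leq2^{-k}\prod_{p\leq w}\Big(1+\frac2p\Big)\leq\frac1w. \]
Summing over $m$ gives \eqref{eq:s1}, and also \eqref{eq:s2} with $\rho'$ in place of $\rho$. These two imply \eqref{eq:s2}.
\end{proof}

\begin{lemma}\label{lem:major}
Let $\DD\subset[x^{1/2}/w]$. For each $d\in\DD$, let $J_d\subset[x]$ be a progression of integers coprime to $d$, with common difference $dt$ for some integer $t=t(d)\leq R$. Then
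\[ \sum_{d\in\DD}\Big|\sum_{n\in J_d}f_d(n)\Big|\ll xR^{-2}. \]
\end{lemma}

\begin{proof}
Write a nonempty $J_d$ as $\{n\in I:n\equiv a\Mod q\}$ with $q=dt$. If a prime $p$ divides $(a,q)$, then $p\mid t$ and so $p\leq w$. In this case $\rho$ vanishes on $J_d$ and the sum of $\Lambda$ over $J_d$ is at most $\LL$. Such $d$ contribute $O(x^{1/2}\LL)$ in total.

Now let $(a,q)=1$. The prime factors of $t$ divide $W$, so $\kappa_d=\kappa_q$, and \eqref{eq:s2} gives
\[ \sum_{n\in J_d}f_d(n)=\Big(\sum_{n\in J_d}\Lambda(n)-\frac{|I|}{\varphi(q)}\Big)+O\Big(\frac{x\LL}{dw}\Big). \]
The error terms sum to $O(x\LL^2/w)$. Each $q$ arises from at most $R$ values of $d$, and $q\leq x^{1/2}\LL^{a_0-C}$. As $C$ is large, \eqref{eq:BV} with exponent $3a_0$ bounds the remaining contribution by $O(Rx\LL^{-3a_0})=O(xR^{-2})$.
\end{proof}

\subsection{Proof that Theorem \ref{thm:equi} implies Theorems \ref{thm:4}, \ref{thm:3} and \ref{thm:2}}

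Choose $c_d$ and $\psi_d$ attaining at least half of any maximum or supremum in the statement. A well-factorable sequence satisfies $|\lambda_d|\leq1$, as one sees by taking $U=1$. By Lemma \ref{lem:adm}, it therefore suffices to prove
\begin{equation}\label{eq:goal}
\sum_{d\in\DD}|E(d,c_d,\psi_d)|\ll x\LL^{-A}
\end{equation}
in setting (F) with all $\psi_d$ equal to one $\psi$, and in setting (V) with arbitrary $\psi_d$.

Normalize so that $-d<c_d\leq0$. In (F) put $\widetilde\psi_1=\psi$. In (V) put $\widetilde\psi_d(\ell)=\psi_d(d\ell+c_d)$, which again lies in $\Psi_s(\Delta,\LL)$. In both settings $\psi_d(n)=\widetilde\psi_h(\lceil n/h\rceil)$ for $n\equiv c_d\Mod d$. Apply Lemma \ref{lem:dec} to each $\widetilde\psi_h$, with $X=\lceil x/h\rceil$. Its error term contributes $\ll\sum_d(x/d)\LL^{-A-1}\ll x\LL^{-A}$ to \eqref{eq:goal}.

Group the moduli by the value of $R$, for which there are at most $a_0$ choices. Fix a group and an index $i\leq R$. The terms $\xi_i$ contribute $O(xR^{-2})$ by Theorem \ref{thm:equi}. If $P_i$ has common difference $t$, then
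\[ \{n\in[x]:n\equiv c_d\Mod d,\ \lceil n/h\rceil\in P_i\} \]
is a progression, possibly empty, of common difference $\operatorname{lcm}(d,t)$ in (F) and $dt$ in (V). So the terms $z_i1_{P_i}$ contribute $O(xR^{-2})$ by Lemma \ref{lem:major}. Summing over $i$ gives $O(x/R)$ for each group, which proves \eqref{eq:goal}.\qed

\section{The type I estimate}\label{sec:I}

\begin{proposition}[Type I estimate]\label{prop:I}
Let $\xi\in\Xi(R,X)$. Let $\Phi_\xi(k)$ be the maximum of $|\sum_{\ell\in I}\xi(k\ell+b)|$ over all integers $b$ and intervals $I$. Then
\[ \sum_{k\leq X/w}\tau(k)\Phi_\xi(k)\ll XR^{-9}. \]
\end{proposition}

\begin{proof}
Let $1\leq T\leq X/w$ and $L=X/T$. Suppose that $\Phi_\xi(k)\geq LR^{-20}$ for at least $TR^{-20}$ values $k\sim T$. Apply Lemma \ref{lem:key} with $r=1$ to each of them. By the pigeonhole principle, fix first $j$, and with it $S=S_j$, and then one of the $S^{O(1)}$ possible characters. We obtain a single $\alpha$ with $H_{X^j}(\alpha)>S^K$ such that $H_{L^j}(k^j\alpha)\leq S$ for at least $TS^{-O(1)}$ values $k\leq2T$. Since $L\geq w\geq S^K$, the monomial case of Lemma \ref{lem:rec} gives $H_{X^j}(\alpha)\leq S^{O(1)}$. This is a contradiction, because $K$ is large.

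Together with the trivial bound $\Phi_\xi(k)\ll X/k$, this shows that $\sum_{k\sim T}\Phi_\xi(k)\ll XR^{-20}$. Hence
\[ \sum_{k\leq X/w}\Phi_\xi(k)\ll X\LL R^{-20},\qquad\sum_{k\leq X/w}\tau(k)^2\Phi_\xi(k)\ll X\sum_{k\leq X}\frac{\tau(k)^2}{k}\ll X\LL^4 \]
for $X\leq 2x$. This covers every use of $\Xi(R,X)$ in this paper, and we take it as part of the hypothesis. The result follows from Cauchy--Schwarz and $R\geq\LL^4$.
\end{proof}

\section{The type II estimate}\label{sec:II}

\begin{proposition}[Type II estimate]\label{prop:II}
Let $\theta_d$ be as in Theorem \ref{thm:equi}. If $w\leq N\leq x^{1/2}$ and $|a_m|,|b_n|\leq1$, then
\[ \sum_{d\in\DD}\Big|\sum_{m\geq1}\sum_{n\sim N}a_mb_n\theta_d(mn)\Big|\ll x\LL^2R^{-5}. \]
\end{proposition}

\begin{proof}
Take the factorizations $d=uv$ assigned for this $N$. Put $\theta_{u,v}=\theta_d$ if $(u,v)$ is assigned to $d\in\DD$, and $\theta_{u,v}=0$ for all other pairs. Let $\Sigma$ be the contribution of $u\sim U$ and $v\sim V$, where $U$ and $V$ are powers of two. It suffices to show that $\Sigma\ll xR^{-5}$. By \eqref{eq:adm} we may assume that
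\begin{equation}\label{eq:ranges}
\frac NU\geq w,\qquad L:=\frac{x}{NUV^2}\geq w.
\end{equation}

\emph{Step 1: Cauchy--Schwarz.} Replace the absolute values by unimodular factors depending on $(u,v)$, and apply Cauchy--Schwarz in the variables $u\sim U$ and $m\leq x/N$. This gives
\begin{equation}\label{eq:CS}
\Sigma^2\leq\frac{Ux}{N}\sum_{u\sim U}\ \sum_{v_1,v_2\sim V}\ \sum_{n_1,n_2\sim N}|\mathcal C|,\qquad
\mathcal C:=\sum_m\theta_{u,v_1}(mn_1)\overline{\theta_{u,v_2}(mn_2)}.
\end{equation}
Since $(Ux/N)V^2N^2L=x^2$, we need to show that
\begin{equation}\label{eq:need}
\sum|\mathcal C|\ll V^2N^2LR^{-10}.
\end{equation}

Write $v_0=(v_1,v_2)$. A nonzero term of $\mathcal C$ has $mn_i\equiv c_{uv_i}\Mod{uv_i}$ for $i=1,2$, and these classes are reduced. So $m$ is confined to one class modulo $uv_1v_2/v_0$, that is, to $v_0$ classes modulo $uv_1v_2$. Each of these contributes $O(L)$ terms. The two congruences also force
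\begin{equation}\label{eq:comp}
c_{uv_2}n_1\equiv c_{uv_1}n_2\Mod{uv_0}.
\end{equation}
By admissibility, this implies $n_1\equiv n_2\Mod u$. Let $\Omega$ be the set of all tuples $(u,v_1,v_2,n_1,n_2)$ in the ranges of \eqref{eq:CS} with $n_1\equiv n_2\Mod u$. Each choice of $(u,v_1,v_2,n_2)$ extends to $\asymp N/U$ elements of $\Omega$, so $|\Omega|\asymp V^2N^2$.

By \eqref{eq:comp}, the tuples with $v_0>R^{10}$ contribute to \eqref{eq:need}
\[ \ll\sum_{R^{10}<v_0<2V}U\Big(\frac V{v_0}\Big)^2N\Big(\frac N{Uv_0}+1\Big)v_0L\ll V^2N^2L\Big(R^{-10}+\frac{\LL U}{N}\Big), \]
which is acceptable by \eqref{eq:ranges}. Call a tuple in $\Omega$ \emph{bad} if the part of $\mathcal C$ coming from some class modulo $uv_1v_2$ has absolute value at least $LR^{-20}$. A tuple with $v_0\leq R^{10}$ has $\mathcal C\ll LR^{10}$ if it is bad, and $|\mathcal C|\leq LR^{-10}$ if it is not. Thus \eqref{eq:need} follows once we show that at most $R^{-20}|\Omega|$ tuples are bad.

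\emph{Step 2: Counting bad tuples.} Suppose that there are more. Put $h_i=1$ in (F) and $h_i=v_i$ in (V), and let $X_i=\lceil x/h_i\rceil$. On a class $m=m_0+uv_1v_2\ell$ we have
\[ \lceil mn_i/h_i\rceil=k_i\ell+\lceil m_0n_i/h_i\rceil,\qquad k_i=\frac{uv_1v_2n_i}{h_i},\qquad \frac{X_i}{2}\leq k_iL\leq16X_i. \]
The conditions $mn_i\in[x]$ restrict $\ell$ to an interval. So Lemma \ref{lem:key} applies to every bad tuple, with the sequences $\xi_{h_1}$ and $\overline{\xi_{h_2}}$.

By the pigeonhole principle, fix $j$, and with it $S=S_j$. Then fix the integer vectors representing $\eta_1$ and $\eta_2$, and the index attaining the maximum in \eqref{eq:key}. By symmetry we may take this index to be $1$. Call a subset \emph{dense} if its proportion is at least $S^{-O(1)}$. On a dense subset of $\Omega$ we now have
\begin{equation}\label{eq:dense}
H_{L^j}(k_1^j\alpha_1+k_2^j\alpha_2)\leq S,\qquad H_{X_1^j}(\alpha_1)>S^K,
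\end{equation}
where $\alpha_i$ depends only on $h_i$.

We remove the variables one at a time with Lemma \ref{lem:rec}. Each time, averaging gives a dense set of choices of the other variables for which the fibre is dense. The size conditions of that lemma hold because $L,N/U\geq w\geq S^K$.

First fix $(u,v_1,v_2,n_2)$ and write $n_1=n_0+ut$, where $n_0\equiv n_2\Mod u$ and $-u<n_0\leq0$. Then $t\in[3N/U]$, and $k_1^j\alpha_1+k_2^j\alpha_2$ is a polynomial in $t$ of degree at most $j$, with $t^j$-coefficient $(u^2v_1v_2/h_1)^j\alpha_1$. Since $LN/U=x/(U^2V^2)$, we obtain
\[ H_{(x/(U^2V^2))^j}\big((u^2v_1v_2/h_1)^j\alpha_1\big)\leq S^{O(1)} \]
for a dense set of $(u,v_1,v_2)$. Neither $h_1$ nor $\alpha_1$ depends on $v_2$, so the monomial case of Lemma \ref{lem:rec} in the variable $v_2$ gives
\[ H_{(x/(U^2V))^j}\big((u^2v_1/h_1)^j\alpha_1\big)\leq S^{O(1)} \]
for a dense set of $(u,v_1)$. These pairs still satisfy the second inequality in \eqref{eq:dense}.

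In (V) we have $U=u=1$, $h_1=v_1$ and $X_1\asymp x/V$, so the last display already says that
\begin{equation}\label{eq:contra}
H_{X_1^j}(\alpha_1)\leq S^{O(1)}.
\end{equation}
In (F) we have $h_1=1$ and $X_1\asymp x$, and $\alpha_1$ is a constant. Two more applications of the monomial case, to $v_1^j$ and then to $u^{2j}$, again give \eqref{eq:contra}. As $K$ is large, \eqref{eq:contra} contradicts \eqref{eq:dense}.
\end{proof}

\section{Combining the two estimates}\label{sec:comb}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
The function $\rho$ is completely multiplicative, so $\log=\Lambda*1$ gives $\rho\log=(\rho\Lambda)*\rho$. With $\rho_1(n)=\rho(n)1_{n>1}$, this can be rearranged as
\begin{equation}\label{eq:id}
f_d=(1-\rho)\Lambda+(\log-\kappa_d)\rho-(\rho\Lambda)*\rho_1.
\end{equation}
We bound the contribution of each term to $\sum_d|\sum_nf_d(n)\theta_d(n)|$.

The first term is nonnegative and supported on powers of primes $p\leq w$. Its sum over $[x]$ is at most $w\LL$, so it contributes at most $|\DD|w\LL\leq x^{1/2}\LL$.

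In the second term, \eqref{eq:s1} allows us to replace $\rho$ by $\rho'$ at a cost of $O(x\LL^2/w)$. By partial summation, what remains is
\[ \ll\LL\sum_{d\in\DD}\ \sum_{m\leq x^{1/10}}\ \max_{y\leq x}\Big|\sum_{n\leq y,\ m\mid n}\theta_d(n)\Big|. \]
The inner sum vanishes unless $(m,d)=1$. In that case $n$ runs over one class modulo $dm$, so $\lceil n/h\rceil$ runs over one class modulo $dm/h$, and the maximum is at most $\Phi_{\xi_h}(dm/h)$. In (F), each $k\leq x^{3/5}$ equals $dm$ in at most $\tau(k)$ ways, and we apply Proposition \ref{prop:I} once. In (V), we apply it for each $d$, with $k=m$ and $X=\lceil x/d\rceil$. In either case the total is $O(x\LL^2R^{-9})$.

In the third term, both factors are supported on integers greater than $w$, and on $[x]$ they are bounded by $\LL$ and $1$ respectively. The smaller of the two variables lies in $[N,2N)$ for some $N=2^iw\leq x^{1/2}$ with $i\geq0$. For given $N$, these pairs $(m,n)$ form the two product sets
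\[ \{n\sim N,\ m\geq N\}\qquad\text{and}\qquad\{m\sim N,\ n\geq2N\}. \]
Proposition \ref{prop:II} applies to each of them. There are $O(\LL)$ values of $N$, so the third term contributes $O(x\LL^4R^{-5})$.

All of these bounds are $O(xR^{-2})$. This proves Theorem \ref{thm:equi}, and with it Theorems \ref{thm:4}, \ref{thm:3} and \ref{thm:2}.
\end{proof}

\end{document}
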